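\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gp}{\dot{\gamma}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[The sphere theorem for manifolds with density]{An elementary proof of the sphere theorem for manifolds with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wylie's sphere theorem for weighted sectional curvature, using neither the Poincar\'e conjecture nor the homotopy theory of the loop space. The same argument improves the conclusion in the non-compact case from contractible to diffeomorphic to $\R^n$. We also derive the accompanying Ricci pinching theorems from the flow of the vector field, and halve the diameter bound.
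\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a connected, complete Riemannian manifold of dimension $n\geq 2$ carrying a smooth vector field $X$. Its Bakry--\'Emery Ricci tensor and its weighted sectional curvature are
\[ \Ric_X=\Ric+\tfrac12L_Xg, \qquad \sec_X(U,V)=\sec(U,V)+\tfrac12L_Xg(U,U), \]
where $U,V$ are orthonormal. For background on $\sec_X$ see \cite{Wy15,KW}.

Wylie \cite[Theorem 1.6]{Wy16} found a weighted counterpart of the sphere theorem of Berger \cite{Be} and Klingenberg \cite{Kl}. Our main purpose is to give a simpler proof, which yields the following stronger statement.

\begin{theorem}\label{Thm:Sec}
Let $M$ be simply connected, let $X$ vanish at some point, and assume
\begin{equation}\label{SecPinch}
\sec_X\geq\varepsilon>\tfrac12, \qquad \sec\leq 1.
\end{equation}
Then $M$ is homeomorphic to $S^n$ if it is compact, and diffeomorphic to $\R^n$ otherwise.
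\end{theorem}

In \cite{Wy16} the conclusion for non-compact $M$ is contractibility. The proof there applies Morse theory on path spaces twice. The first application, with an endpoint perturbed by Sard's theorem, bounds the injectivity radius at a zero $p$ of $X$. The second shows that $M$ is $(n-1)$-connected. The theorems of Hurewicz and Whitehead then determine the homotopy type, and the homeomorphism comes from the Poincar\'e conjecture, that is, from the work of Smale, Freedman and Perelman.

We replace everything after the injectivity radius bound by one local observation: \emph{a critical point of $d(p,\cdot)$ at distance at least $\pi$ from $p$ is a strict local maximum.} The nearest critical point, if there is one, then closes up an open ball into a sphere. To prove the observation we give a variation the acceleration $-X$, which cancels the only term of the second variation that the hypotheses do not control. For the injectivity radius we keep Klingenberg's strategy, but a connectedness argument removes the need to perturb. Both steps rest on the same inequality, Lemma \ref{Lem:Main}. Beyond the first and second variation formulas, we quote only the Gauss lemma, Rauch's conjugate point estimate, the broken geodesic model of the loop space and, for $n=2$, the classification of surfaces.

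Critical points of distance functions were introduced by Grove and Shiohama \cite{GS}, and the concavity of large distance spheres underlies Gromov's proof of the classical sphere theorem \cite{Es}. For $X=\nabla f$, Kennard, Wylie and Yeroshkin \cite{KWY} showed that weighted curvature controls the convexity of distance spheres in the metric $e^{-2f}g$. Our acceleration term is a pointwise substitute for this conformal change, available for every $X$. The closest recent work also treats gradient fields, with a different weighted curvature. Xu \cite{Xu} shows that a positively curved compact manifold with weighted convex boundary is a disc. El-Hasan and Pro \cite{EP} obtain a sphere theorem from an assumed injectivity radius bound, using weighted convexity of the complement of a ball and the Poincar\'e conjecture.

The other results of \cite{Wy16} concern the condition
\begin{equation}\label{RicPinch}
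\Ric_X\geq\varepsilon(n-1)g, \qquad \Ric\leq(n-1)g, \qquad \varepsilon>0.
\end{equation}
Their original proofs, by critical point theory, are already short. They can also be read off directly from the flow of $X$.

\begin{theorem}\label{Thm:Ric}
Assume \eqref{RicPinch}, and put $R_p=\frac{\pi}{\varepsilon}+\frac{|X(p)|}{(n-1)\varepsilon}$ for $p\in M$.
\begin{enumerate}
\item If $M$ is compact, then $\mathrm{diam}(M)\leq\pi/\varepsilon$.
\item If $M$ is non-compact, then it is homeomorphic to the interior of a compact manifold with boundary.
\item If $\mathrm{inj}_p(M)>R_p$ for some $p$, then $M$ is diffeomorphic to $\R^n$.
\end{enumerate}
\end{theorem}

Part (1) improves \cite[Theorem 1.3]{Wy16}, which bounds the distance from $p$ by $R_p$, and hence the diameter by $2\pi/\varepsilon$ when $X$ has a zero. Part (2) is \cite[Theorem 1.2]{Wy16}; its gradient case is due to Fang, Man and Zhang \cite{FMZ}. Part (3) is \cite[Theorem 1.4]{Wy16} with the inequality made strict, as the unit sphere with $X=0$ and $\varepsilon=1$ shows it must be.

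Sections 2 and 3 contain the proof of Theorem \ref{Thm:Sec}. Section 4, which is not needed for it, contains the proof of Theorem \ref{Thm:Ric}.

\section{Sectional pinching and the injectivity radius}

In this section and the next we assume \eqref{SecPinch} and fix a point $p$ with $X(p)=0$. For a field $V$ perpendicular to a unit speed geodesic $\gamma$, write
\[ I(V)=\int |V'|^2-g(R(V,\gp)\gp,V)\,dt \]
for the index form. We use the test function
\[ \phi(t)=\sin\big(\min\{t,\pi/2\}\big), \]
which is one half of the function in \cite[Lemmas 2.1 and 4.1]{Wy16}. Estimates of this kind go back at least to Hamilton \cite[Section 17]{Ha}.

\begin{lemma}\label{Lem:Main}
Let $\gamma:[0,\ell]\to M$ be a unit speed geodesic with $\gamma(0)=p$ and $\ell\geq\pi$. If $E$ is a unit parallel field perpendicular to $\gamma$, then
\[ I(\phi E)<g(X,\gp(\ell)). \]
\end{lemma}

\begin{proof}
Put $K=\sec(\gp,E)$. The hypotheses give $K\leq1$ and $K+\frac{d}{dt}g(X,\gp)\geq\varepsilon$. Since $X(p)=0$,
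\begin{align*}
I(\phi E)&=\int_0^{\pi/2}(1+K)\cos^2t\,dt-\int_0^\ell K\,dt\\
&\leq\frac{\pi}{2}-\varepsilon\ell+g(X,\gp(\ell))<g(X,\gp(\ell)).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{Cor:Index}
A geodesic loop at $p$ of length $2\ell\geq2\pi$ has index at least $n-1$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{Lem:Main} to the two halves of the loop, each traversed from $p$. They reach the midpoint with opposite velocities, so the right hand sides cancel. Thus $I$ is negative on $\phi(\min\{t,2\ell-t\})E$ for every non-zero perpendicular parallel field $E$.
\end{proof}

Next we need the familiar principle that a mountain pass has index at most one (compare \cite{Ho} and \cite[Section 22]{Mi}). The following direct proof allows degenerate critical points.

\begin{lemma}\label{Lem:Pass}
Let $F:N\to[0,b)$ be a smooth proper function on a manifold, all of whose critical points in $\{F\geq a\}$ have index at least two. If $x,y\in\{F<a\}$ are joined by a path in $N$, then they are joined by a path in $\{F<a\}$.
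\end{lemma}

\begin{proof}
Let $c$ be the infimum, over paths from $x$ to $y$, of the maximum of $F$ on the path. Suppose that $c\geq a$.

We claim that each $z$ with $F(z)=c$ has a neighborhood $U$ such that $U\cap\{F<c\}$ is connected and has $z$ in its closure. This is clear at a regular point. At a critical point, take coordinates $(u,v)\in\R^2\times\R^m$ centered at $z$ in which the Hessian in $u$ is negative definite. Choose $\delta$ and then $\eta$ so small that $F$ is strictly concave in $u$ on $U=\{|u|\leq\delta,\ |v|<\eta\}$, and $F<c$ on the connected set $T=\{|u|=\delta,\ |v|<\eta\}$. From any point of $U$, move along a line in a $u$-direction in which the initial derivative of $F$ is non-positive. By concavity we reach $T$ without increasing $F$. As $F(u,0)<c$ for $0<|u|\leq\delta$, the claim follows.

Let $A$ be the component of $x$ in $\{F<c\}$, and let $A'$ be the union of the other components. Then $y\in A'$ by the definition of $c$. By the claim, $\{F\leq c\}$ is the disjoint union of the compact sets $\overline{A}$ and $\overline{A'}$. By properness, disjoint open neighborhoods of these two sets cover $\{F\leq c'\}$ for some $c'>c$. So no path in $\{F\leq c'\}$ joins $x$ to $y$, which contradicts the definition of $c$.
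\end{proof}

We apply this to the energy $F(\sigma)=\int_0^1|\dot\sigma|^2dt$ of piecewise smooth loops at $p$, using the following facts from \cite[Section 16]{Mi}. Given $b>0$ and a sufficiently fine subdivision of $[0,1]$, the loops of energy less than $b$ that are geodesic on each subinterval form a finite dimensional manifold $N$. It is a deformation retract of the space of all loops of energy less than $b$. The function $F:N\to[0,b)$ is smooth and proper, and its critical points are the geodesic loops, with their usual index.

\begin{proposition}\label{Prop:Inj}
If $M$ is simply connected and $n\geq3$, then $\exp_p$ is injective on $B_\pi=\{v\in T_pM:|v|<\pi\}$.
\end{proposition}

\begin{proof}
Let $v,w\in B_\pi$ have the same image. Let $\sigma$ be the loop equal to $\exp_p(2tv)$ for $t\leq\frac12$ and to $\exp_p((2-2t)w)$ for $t\geq\frac12$. Its energy is less than $4\pi^2$. Since $M$ is simply connected, we can choose $b$, and a subdivision containing $\frac12$, so that $\sigma$ is joined to the constant loop in $N$. Corollary \ref{Cor:Index} and Lemma \ref{Lem:Pass}, with $a=4\pi^2$, give a path $\sigma_s$ in $N$ from the constant loop to $\sigma$ whose members have length at most $2\rho$, for some $\rho<\pi$.

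We finish with Klingenberg's lifting argument. Since $\sec\leq1$, the map $\exp_p$ is a local diffeomorphism on $B_\pi$. Hence the set of $s$ for which $\sigma_s$ lifts to a loop in $B_\pi$ based at $0$ is open. By the Gauss lemma, applied from the nearer end of the loop, every such lift stays in the compact ball of radius $\rho$. The lifts are therefore uniformly Lipschitz, and the set is closed by the Arzel\`a--Ascoli theorem. The constant loop lifts, so $\sigma$ does too. By uniqueness of lifts, the value of its lift at $t=\frac12$ is both $v$ and $w$.
\end{proof}

\section{Critical points and the sphere theorem}

Let $r=d(p,\cdot)$. Minimal geodesics are parametrized by arclength.

\begin{definition}
A point $q\neq p$ is \emph{critical} if $0\in T_qM$ is a convex combination of finitely many final velocities of minimal geodesics from $p$ to $q$.
\end{definition}

The final velocities form a compact set, so $q$ is non-critical exactly when some vector makes an acute angle with all of them. Any smooth extension of that vector has the same property near $q$, because limits of minimal geodesics are minimal. In particular, the non-critical points form an open set. We recall the basic lemma of the theory \cite{GS}, with its proof.

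\begin{lemma}\label{Lem:Ball}
If the open ball $B(p,R)$, where $0<R\leq\infty$, contains no critical point, then it is diffeomorphic to $\R^n$.
\end{lemma}

\begin{proof}
Patch the above extensions into a field on $B(p,R)$ that equals $r\nabla r$ near $p$, and rescale it away from $p$ so that its flow $\psi_t$ is complete. By the first variation formula, $r$ decreases along backward orbits, at a rate locally bounded away from zero off $p$. So all backward orbits converge to $p$. The point $\psi_t(\exp_p(e^{-t}v))$ is independent of $t$ for large $t$, and defines a diffeomorphism $T_pM\to B(p,R)$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{Lem:Max}
A critical point $q$ with $\ell=r(q)\geq\pi$ is a strict local maximum of $r$.
\end{lemma}

\begin{proof}
Parametrize a neighborhood of $q$ by
\[ \Phi(w)=\exp_q\big(w-\tfrac12|w|^2X(q)\big), \qquad w\in T_qM \text{ small}. \]
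This is a chart, since $d\Phi_0$ is the identity. Fix a minimal geodesic $\gamma$ from $p$ to $q$, and let $W$ be the parallel field along $\gamma$ with $W(\ell)=w$. The curve
\[ t\mapsto\exp_{\gamma(t)}\big(\phi(t)W(t)-\tfrac12|w|^2X(\gamma(t))\big) \]
runs from $p$ to $\Phi(w)$, so its length $L(w)$ is at least $r(\Phi(w))$. The function $L$ is smooth near $0$, and the first variation formula gives
\[ L(w)=\ell+g(w,\gp(\ell))+Q(w)+O(|w|^3) \]
for some quadratic form $Q$. For non-zero $w\perp\gp(\ell)$, the second variation formula and Lemma \ref{Lem:Main} give
\[ 2Q(w)=I(\phi W)-|w|^2g(X,\gp(\ell))<0. \]
Put $s=-g(w,\gp(\ell))$, and split $w$ into its parts parallel and perpendicular to $\gp(\ell)$. We obtain constants $c,C>0$ such that, on the half-space $H_\gamma=\{s\geq0\}$,
\[ r(\Phi(w))-\ell\leq-s+Cs|w|-c|w|^2+O(|w|^3). \]
The right hand side is negative for all sufficiently small non-zero $w\in H_\gamma$. Since $q$ is critical, finitely many of the half-spaces $H_\gamma$ cover $T_qM$. As $\Phi$ does not depend on $\gamma$, the lemma follows.
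\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sec}]
A simply connected surface is diffeomorphic to $S^2$ or $\R^2$, so let $n\geq3$. If there is no critical point, then $M$ is diffeomorphic to $\R^n$ by Lemma \ref{Lem:Ball}.

Suppose there is one. By Proposition \ref{Prop:Inj}, a point with $r<\pi$ is joined to $p$ by only one minimal geodesic, so the critical points form a closed subset of $\{r\geq\pi\}$. Let $q$ be a critical point nearest to $p$. By Lemma \ref{Lem:Ball}, the ball $B=B(p,r(q))$ is diffeomorphic to $\R^n$. By Lemma \ref{Lem:Max}, there is a closed coordinate disc $D$ centered at $q$ with $D\setminus\{q\}\subset B$. In particular, $B\cup\{q\}$ is open.

Since $B\cong\R^n$, there is a compact set $C\subset B$ containing $\partial D$ such that $B\setminus C$ is connected. The set $B\setminus C$ misses $\partial D$ and contains points arbitrarily close to $q$, so it lies in $D$. Hence $B\cup\{q\}=C\cup D$ is compact as well as open, and so equals $M$. Thus $M$ is the one-point compactification of $\R^n$, which is $S^n$.
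\end{proof}

\begin{remark}
The constant $\frac12$ is used only in the last inequality of the proof of Lemma \ref{Lem:Main}. The argument does not decide whether it can be lowered, a question raised in \cite{Wy16}, nor does it determine the smooth structure in the compact case.
\end{remark}

\section{Ricci pinching and the flow of the vector field}

We now assume \eqref{RicPinch} instead of \eqref{SecPinch}, and $X$ need not vanish anywhere. The estimate we need is that of \cite[Lemmas 2.1 and 2.2]{Wy16}, whose proof we include. As in Hamilton's distance distortion estimate \cite[Section 17]{Ha}, we read it as a bound on the rate at which a flow stretches geodesics.

\begin{lemma}\label{Lem:Stretch}
Every minimal geodesic $\gamma:[0,\ell]\to M$ satisfies
\[ g(X,\gp(\ell))-g(X,\gp(0))\geq(n-1)(\varepsilon\ell-\pi). \]
\end{lemma}

\begin{proof}
Since $\Ric(\gp,\gp)+\frac{d}{dt}g(X,\gp)\geq(n-1)\varepsilon$, it suffices to bound the integral of $\Ric(\gp,\gp)$ by $(n-1)\pi$. This is immediate if $\ell\leq\pi$. Otherwise put $\chi(t)=\phi(\min\{t,\ell-t\})$, and sum $I(\chi E)\geq0$ over a parallel orthonormal frame perpendicular to $\gamma$. This gives
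\[ \int_0^\ell\Ric(\gp,\gp)\,dt\leq\int_0^\ell(n-1)(\chi')^2+(1-\chi^2)\Ric(\gp,\gp)\,dt\leq(n-1)\pi.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Ric}]
For (1), let $\psi_t$ be the flow of $X$, and suppose that $\pi/\varepsilon<a<\mathrm{diam}(M)$. The left hand side in Lemma \ref{Lem:Stretch} is the derivative at $t=0$ of the length of $\psi_t\circ\gamma$. The minimal geodesics of length at least $a$ form a compact family, so $\psi_{-t}$ strictly shortens all of them when $t>0$ is small. It also keeps pairs at distance at most $a$ closer than $\mathrm{diam}(M)$. Then no two points of $\psi_{-t}(M)=M$ realize the diameter, which is absurd.

For (2) and (3), fix $p$, put $r=d(p,\cdot)$, and let $\psi_t$ be the flow of the complete field $X/\sqrt{1+|X|^2}$. By Lemma \ref{Lem:Stretch}, every minimal geodesic from $p$ satisfies
\[ g(X,\gp(\ell))\geq(n-1)\varepsilon(\ell-R_p). \]
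By the first variation formula, $r$ strictly decreases along backward orbits in $\{r>R_p\}$, at a rate locally bounded away from zero.

Choose $R>R_p$ and let $\Sigma=\{r=R\}$. Every orbit that meets $\{r\geq R\}$ crosses $\Sigma$ exactly once, and in a flow box $\Sigma$ is the graph of a continuous function. So $\{r\leq R\}$ is a compact topological manifold with boundary $\Sigma$, and $(x,t)\mapsto\psi_t(x)$ is an open embedding of $\Sigma\times\R$ that takes $\Sigma\times[0,\infty)$ onto $\{r\geq R\}$. Apply to the $t$ coordinate a diffeomorphism $\R\to(-\infty,0)$ that is the identity for $t\leq-1$, and leave the rest of $M$ fixed. The result is a homeomorphism $M\to B(p,R)$, which proves (2).

In case (3), choose $R<\mathrm{inj}_p(M)$. Then $\Sigma$ is smooth and transverse to $X$, so the same map is a diffeomorphism onto $B(p,R)\cong\R^n$.
\end{proof}

\begin{thebibliography}{KWY19}

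\bibitem[Ber60]{Be} M. Berger, \emph{Les vari\'et\'es riemanniennes $(1/4)$-pinc\'ees}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{14} (1960), 161--170.

\bibitem[EP26]{EP} H. M. El-Hasan and C. Pro, \emph{Synge's theorem and a sphere theorem in weighted intermediate Ricci curvature}, arXiv:2610.39015.

\bibitem[Esc86]{Es} J.-H. Eschenburg, \emph{Local convexity and nonnegative curvature -- Gromov's proof of the sphere theorem}, Invent. Math. \textbf{84} (1986), 507--522.

\bibitem[FMZ08]{FMZ} F. Fang, J. Man and Z. Zhang, \emph{Complete gradient shrinking Ricci solitons have finite topological type}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 653--656.

\bibitem[GS77]{GS} K. Grove and K. Shiohama, \emph{A generalized sphere theorem}, Ann. of Math. (2) \textbf{106} (1977), 201--211.

\bibitem[Ham95]{Ha} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol. II, International Press, 1995, 7--136.

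\bibitem[Hof84]{Ho} H. Hofer, \emph{A note on the topological degree at a critical point of mountainpass-type}, Proc. Amer. Math. Soc. \textbf{90} (1984), 309--315.

\bibitem[KW17]{KW} L. Kennard and W. Wylie, \emph{Positive weighted sectional curvature}, Indiana Univ. Math. J. \textbf{66} (2017), 419--462.

\bibitem[KWY19]{KWY} L. Kennard, W. Wylie and D. Yeroshkin, \emph{The weighted connection and sectional curvature for manifolds with density}, J. Geom. Anal. \textbf{29} (2019), 957--1001.

\bibitem[Kli61]{Kl} W. Klingenberg, \emph{\"Uber Riemannsche Mannigfaltigkeiten mit positiver Kr\"ummung}, Comment. Math. Helv. \textbf{35} (1961), 47--54.

\bibitem[Mil63]{Mi} J. Milnor, \emph{Morse theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem[Wyl15]{Wy15} W. Wylie, \emph{Sectional curvature for Riemannian manifolds with density}, Geom. Dedicata \textbf{178} (2015), 151--169.

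\bibitem[Wyl16]{Wy16} W. Wylie, \emph{Some curvature pinching results for Riemannian manifolds with density}, Proc. Amer. Math. Soc. \textbf{144} (2016), 823--836. Statements and numbering are cited from arXiv:1501.06079.

\bibitem[Xu26]{Xu} R. Xu, \emph{Positive weighted curvatures on compact manifolds with weighted convex boundary and proper manifolds}, arXiv:2609.30527.

\end{thebibliography}

\end{document}
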